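\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[left=3cm,top=2.5cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\lin}{lin}

\begin{document}

\begin{center}
\large\bfseries Acute dissections of polytopes and $\R^n$
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent A simplex is \emph{acute} if all its dihedral angles are acute.
The known obstructions to filling a region with acute simplices in
dimension $n\ge4$ require the simplices to meet face-to-face. We prove
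obstructions for all dissections which, near each vertex, arise by
repeated subdivision of convex pieces. These include guillotine
dissections and adaptively refined meshes with hanging nodes. In this
class, for $n\ge4$, the $n$--cube has no acute dissection, and no
$n$--simplex can be cut into two or more acute simplices. For $n\ge5$, an
acute dissection of a convex polyhedron has no new faces of dimension at
most $n-5$; in particular $\R^n$ has no acute dissection. In
dimension~$4$ we bound the number of new vertices, and we show that
$\R^4$ has no acute dissection with bounded geometry.
\end{abstract}

\section{Introduction}

Cutting a figure into acute simplices is an old problem of discrete
geometry, and it also arises in the finite element method; see the
survey~\cite{BKKS}. It has two versions. In a \emph{triangulation}, two
simplices that meet do so in a common face. In a \emph{dissection} they
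only need to have disjoint interiors, so a vertex of one may lie inside
a face of another.

Most of the literature concerns triangulations. Acute ones exist for
all polygons~\cite{BZ}, for $\R^3$~\cite{ESU}, and for the
$3$--cube~\cite{VHZG,KPP}. Kopczy\'nski, Pak and Przytycki~\cite{KPP}
showed that they do not exist for the $n$--cube with $n\ge4$, nor for
$\R^4$ if the shapes of the simplices are bounded. Nor do they exist for
$\R^n$ with $n\ge5$~\cite{Kri,KPP}; compare~\cite{Kal,KW}. The reason
is that at least five acute simplices surround each interior face of
codimension~$2$, and this conflicts with the Dehn--Sommerville equations.

It is natural to ask whether the obstruction disappears when the
face-to-face condition is dropped. Dissections are much easier to build,
since one can cut a polytope into parts and treat each part on its own.
For example, Lotz~\cite{Lot} has recently proved Hadwiger's conjecture
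that every simplex can be dissected into orthoschemes. So every polytope,
in every dimension, has a dissection with all dihedral angles at most
$\pi/2$. Moreover, the count in~\cite{KPP} breaks down for dissections. A
single large face with a small dihedral angle may run along arbitrarily
many small faces whose angles are almost right.

\medskip

In this paper we show that the obstruction survives for every dissection
built by treating convex parts separately, however many rounds of cutting
are used.

\begin{defin}\label{def}
A \emph{move} replaces one piece of a dissection by the pieces of a
finite face-to-face dissection of it into convex polyhedra. A dissection
of a convex polyhedron $P$ is \emph{hierarchical} if it is obtained from
$\{P\}$ by finitely many moves. It is \emph{locally hierarchical} if, at
each vertex of each piece, the tangent cones of the pieces form a
hierarchical dissection of the tangent cone of~$P$.
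\end{defin}

No compatibility is required between the moves made in different pieces,
and the intermediate pieces need not be simplices. All triangulations are
locally hierarchical. So are all dissections by successive hyperplane
cuts, all meshes obtained by refining cells independently of their
neighbours, and all planar dissections into convex polygons.

\begin{main}[Corollaries \ref{simplex} and \ref{regular}]\label{A}
Let $n\ge4$. The $n$--cube has no locally hierarchical acute dissection,
and no $n$--simplex has one with more than one piece. The only regular
$n$--polytopes which have such a dissection are the simplices and the
$600$--cell.
\end{main}

From dimension $5$ on, there is a rigidity statement for all convex
polyhedra, bounded or not.

\begin{main}[Corollaries \ref{faces} and \ref{facetoface}]\label{B}
Let $n\ge5$. In a locally hierarchical acute dissection of a convex
polyhedron $P\subset\R^n$, every face of dimension at most $n-5$ of a
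piece is a face of~$P$. In particular, $\R^n$ has no such dissection. For
$n\ge8$, every such dissection is a triangulation.
\end{main}

In dimension $4$ new vertices can occur, but their number is bounded.
Thus acute meshes cannot be made arbitrarily fine, even with hanging nodes.

\begin{main}[Theorem \ref{dim4} and Corollary \ref{decide}]\label{C}
A locally hierarchical acute dissection of a convex $4$--polytope $P$ has
fewer than $\frac13\sum_t|t|$ vertices besides those of~$P$. Here $t$
runs over the $2$--faces of $P$, and $|t|$ is the number of sides of~$t$.
For each $n\ge4$, it is decidable whether a rational $n$--polytope has a
locally hierarchical acute dissection.
\end{main}

Our last result concerns $\R^4$. It makes no assumption on the relative
sizes of neighbouring pieces.

\begin{main}[Theorem \ref{R4} and Corollary \ref{away}]\label{D}
The space $\R^4$ has no locally hierarchical acute dissection with
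bounded geometry. In particular, it has none with dihedral angles
bounded away from $\pi/2$.
\end{main}

For triangulations, the statements about the cube, $\R^n$ and $\R^4$ are
those of~\cite{Kri,KPP}. Our proofs do not use them. We have not been
able to remove the hypothesis of Definition~\ref{def}, and the problem
for completely arbitrary dissections remains open.
Subsection~\ref{pinwheel} describes a configuration that stands in the way.

All four theorems come from one inequality, Theorem~\ref{key}. If a
convex cone containing a line is dissected hierarchically into acute
simplicial cones, then the average dihedral angle of the pieces is at
most $2\pi/5$. Here every angle of every piece is counted once,
regardless of the size of the face that carries it. The proof uses a
consequence of acuteness beyond the count of five simplices: the
two-dimensional faces of the pieces are acute as well. Hence a hanging
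node forces further hanging faces, and their small angles make up for
the loss. On the other hand, the average dihedral angle of a simplex of
dimension at least $4$ always exceeds $2\pi/5$.

\medskip

Sections~\ref{cones} and~\ref{angles} collect the facts we need on
tangent cones and on angle sums. In Section~\ref{keysec} we prove the main
inequality and Theorem~\ref{B}. Theorems~\ref{A} and~\ref{C} are proved
in Section~\ref{polytopes}, and Theorem~\ref{D} in Section~\ref{space}.

\medskip\noindent\textbf{Convention.}
A \emph{polyhedron} is an intersection of finitely many closed
half-spaces that has non-empty interior; the whole space is allowed. A
\emph{polytope} is a bounded polyhedron. A \emph{cone} is a polyhedron
defined by homogeneous inequalities. A \emph{dissection} of a polyhedron
$P$ is a locally finite family of polyhedra, its \emph{pieces}, with
disjoint interiors and with union~$P$. It is \emph{acute} if its pieces
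are acute simplices.

\section{Tangent cones and hierarchical dissections}\label{cones}

For a point $x$ of a polyhedron $K$, let $T_xK=\R_{\ge0}(K-x)$ be the
tangent cone. A dissection $\cD$ of $P$ induces the dissection
$\cD_x=\{T_xK : x\in K\in\cD\}$ of $T_xP$.

\begin{lemma}\label{tangent}
If $\cD$ is hierarchical, then so is $\cD_x$, and the moves can be chosen
so that all intermediate pieces are cones.
\end{lemma}

\begin{proof}
If $K\cap K'$ is a common face of $K$ and $K'$ containing $x$, then
$T_xK\cap T_xK'=\R_{\ge0}((K\cap K')-x)$ is a common face of $T_xK$ and
$T_xK'$. So every move made in a piece containing $x$ induces a move on
tangent cones.
\end{proof}

Taking $x=0$, we may always assume that a hierarchical dissection of a
cone into cones has only cones as intermediate pieces.

The \emph{lineality space} of a cone $C$ is $\lin C=C\cap(-C)$. The cone
is \emph{pointed} if $\lin C=0$, and then its one-dimensional faces are
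called \emph{edges}. The next lemma is the reason for
Definition~\ref{def}.

\begin{lemma}\label{blocks}
Let $\cC$ be a hierarchical dissection of a non-pointed cone into cones.
Then the pointed pieces of $\cC$ can be partitioned into sets, called
\emph{blocks}, each of which is a hierarchical dissection of a
non-pointed cone.
\end{lemma}

\begin{proof}
Two cones created in the same move share a non-empty face, and so they
have the same lineality space. Hence the cones created in one move are
either all pointed or all non-pointed. Given a pointed piece of $\cC$,
let $K$ be the last non-pointed cone from which it descends. The move
applied to $K$ creates only pointed cones, and their subcones are
pointed as well. The pieces of $\cC$ that descend from $K$ form a block.
\end{proof}

Let $C\subset\R^k$ be a cone and let $y\subset C$ be a ray from the
origin. We write $C/y$ for the orthogonal projection of $C$ to
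$y^\perp\cong\R^{k-1}$. The tangent cone of $C$ at a non-zero point of
$y$ is the product of $C/y$ with a line. The faces of $C/y$ are the
projections $F/y$ of the faces $F\supset y$ of $C$, and corresponding
dihedral angles are equal. If $F$ is the smallest face containing $y$,
then $\lin(C/y)=F/y$. So $C/y$ is pointed exactly when this face has
dimension~$1$.

If $\cC$ is a hierarchical dissection of a cone $Q$ into cones, then by
Lemma~\ref{tangent} the family $\cC/y=\{C/y: y\subset C\in\cC\}$ is a
hierarchical dissection of $Q/y$.

An \emph{acute cone} in $\R^k$ is a pointed cone with exactly $k$ facets
and with acute dihedral angles. If $\sigma$ is an acute simplex and
$T_x\sigma$ is pointed, then $x$ is a vertex of $\sigma$ and $T_x\sigma$
is acute. Likewise, if $C$ is acute and $C/y$ is pointed, then $y$ is an
edge of $C$ and $C/y$ is acute. We need the following classical fact
(cf.~\cite{Fie}).

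\begin{lemma}\label{twofaces}
Every two-dimensional face of an acute cone has angle less than $\pi/2$.
\end{lemma}

\begin{proof}
The Gram matrix of the inner unit normals is $I-B$, where $B$ has zero
diagonal and positive entries elsewhere. Since $I-B$ is positive
definite, the Perron eigenvalue of $B$ is less than $1$. Hence
$(I-B)^{-1}=\sum_{m\ge0}B^m$ has positive entries. This is the Gram
matrix of the dual basis, whose vectors span the edges.
\end{proof}

\section{Angle sums in dimension $4$}\label{angles}

Define the \emph{defect} of a simplex or a simplicial cone $C$ by
$$\delta(C)=\sum_\theta\Bigl(2-\frac{5\theta}{\pi}\Bigr),$$
where $\theta$ runs over the dihedral angles of $C$. The defect is
negative exactly when the average dihedral angle exceeds $2\pi/5$. In a
simplicial cone $C\subset\R^k$ with $k\ge3$, each face of codimension~$2$
has $k-2$ edges. Therefore
\begin{equation}\label{rec}
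(k-2)\,\delta(C)=\sum_{y\text{ edge of }C}\delta(C/y).
\end{equation}
Let $\alpha(C)$ be the fraction of the unit sphere that lies in a
cone~$C$.

The following lemma takes the place of the Dehn--Sommerville equations.
Angle sum bounds of this kind are due to Gaddum~\cite{Gad}, and the use
of a random direction is standard (cf.~\cite{PS}).

\begin{lemma}\label{gaddum}
{\rm(i)} Every $4$--simplex $\sigma\subset\R^4$ satisfies
$\delta(\sigma)=-20\sum_v\alpha(T_v\sigma)$, where $v$ runs over the
vertices of $\sigma$.

{\rm(ii)} Every simplicial cone in $\R^k$ with $k\ge5$ has negative defect.
\end{lemma}

\begin{proof}
Let $\nu_1,\dots,\nu_5$ be the inner normals of a $4$--simplex, or of a
simplicial cone in $\R^5$. Choose a unit vector $\xi$ uniformly at
random, and let $j$ be the number of indices $i$ with
$\langle\xi,\nu_i\rangle>0$. Two facets with dihedral angle $\theta$ give
opposite signs with probability $1-\theta/\pi$. Hence
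$\mathbb E[j(5-j)]=10-\sum\theta/\pi$, and
$$\delta=5\,\mathbb E[j(5-j)]-30
=-10\,\mathbb P(j\in\{1,4\})-30\,\mathbb P(j\in\{0,5\}).$$
For a simplex, a positive combination of the normals vanishes, so almost
surely $j\notin\{0,5\}$. Moreover $j=4$ exactly when $\xi$ is interior to
one of the five vertex cones, whose interiors are disjoint. Since
$\mathbb P(j=1)=\mathbb P(j=4)$, this gives~(i). For a cone we have
$\mathbb P(j=5)>0$, which gives (ii) for $k=5$. Larger $k$ follow
from~\eqref{rec}.
\end{proof}

\section{Acute dissections of convex cones}\label{keysec}

In this section we prove the main inequality. Let $k\ge2$, and let $\cC$
be a finite family of cones in $\R^k$ whose pointed members are acute. Put
$$D(\cC)=(k-2)!\sum_{C\in\cC\text{ pointed}}\delta(C).$$
For $0<\Theta<\pi$ put
$$g(\Theta)=\begin{cases}2-5\Theta/\pi&\text{if }\Theta<\pi/2,\\
4-5\Theta/\pi&\text{if }\Theta\ge\pi/2.\end{cases}$$
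This is the least total defect of a dissection of the angle $\Theta$ into
acute angles. Note that $g(\Theta)>-1$.

Let $Q\subset\R^k$ be a cone with $\ell=\dim\lin Q\le k-2$. A \emph{flag}
of $Q$ is a chain of faces
$$\lin Q=F_\ell\subset F_{\ell+1}\subset\dots\subset F_{k-2},
\qquad\dim F_i=i.$$
Its \emph{angle} is the dihedral angle of $Q$ at $F_{k-2}$. Let
$\varphi(Q)$ be the number of flags of $Q$, and let $w(Q)$ be the sum of
the values of $g$ at their angles. Thus $w(Q)\ge-\varphi(Q)$.

\begin{theorem}\label{key}
Let $\cC$ be a hierarchical dissection of a cone $Q\subset\R^k$ into
acute cones, where $k\ge2$. Let $\ell=\dim\lin Q$.
\begin{enumerate}
\item[\rm(a)] If $\ell=0$, then $D(\cC)\ge w(Q)$.
\item[\rm(b)] If $\ell\ge1$, then $D(\cC)\ge0$.
\item[\rm(c)] If $\ell=1$ and $k\ge3$, then $D(\cC)\ge2\varphi(Q)$.
\end{enumerate}
\end{theorem}

We postpone the proof to the end of the section, and first derive the
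consequences in dimension at least~$5$.

\begin{cor}\label{local}
Let $k\ge5$, and let $\cC$ be a hierarchical dissection of a cone
$Q\subset\R^k$ into cones. Suppose that $\cC$ has a pointed piece, and
that all its pointed pieces are acute. Then $Q$ is pointed and $w(Q)<0$.
\end{cor}

\begin{proof}
By Lemma~\ref{gaddum}(ii) we have $D(\cC)<0$. If $Q$ were not pointed,
Lemma~\ref{blocks} and Theorem~\ref{key}(b) would give $D(\cC)\ge0$. So
$Q$ is pointed. Then all pieces are pointed, and Theorem~\ref{key}(a)
applies.
\end{proof}

\begin{cor}[part of Theorem \ref{B}]\label{faces}
Let $\cD$ be a locally hierarchical acute dissection of a polyhedron
$P\subset\R^n$, where $n\ge5$. Then every face of dimension at most $n-5$
of a piece is a face of $P$. In particular $P\ne\R^n$.
\end{cor}

\begin{proof}
Let $G$ be a face of dimension $j\le n-5$ of a piece $\sigma$, and let
$x$ be a vertex of $G$. Starting from $\cD_x$, take the quotient by a ray
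$j$ times, each time choosing an edge of the current image of
$\R_{\ge0}(G-x)$. We obtain a hierarchical dissection of the cone
$Q\subset\R^{n-j}$ which is the projection of $T_xP$ along $G$. Each of
its pieces is defined by some of the facet inequalities of an acute
simplex, so the pointed pieces are acute. The image of $T_x\sigma$ is one
of them. By Corollary~\ref{local}, the cone $Q$ is pointed. This means
that the smallest face $F$ of $P$ containing $G$ has dimension~$j$.

For $j=0$ we are done. For $j>0$, the facets of $G$ are faces of $P$ by
induction. So the relative boundary of $G$ lies in that of $F$, and hence
$G=F$.
\end{proof}

\begin{cor}[part of Theorem \ref{B}]\label{facetoface}
For $n\ge8$, every locally hierarchical acute dissection of a polyhedron
$P\subset\R^n$ is a triangulation.
\end{cor}

\begin{proof}
Suppose that two pieces $\sigma,\tau$ meet, but not in a common face.
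Then some point lies in the relative interiors of a face of $\sigma$ and
of a different face of $\tau$. Both faces lie in a hyperplane separating
$\sigma$ from $\tau$. Subtracting the two barycentric expressions for the
point gives a non-zero affine dependence. Passing to a minimal dependence
with compatible signs, we find disjoint sets $A$ of vertices of $\sigma$
and $B$ of vertices of $\tau$ such that $|A|+|B|\le n+1$ and the relative
interiors of $\operatorname{conv}A$ and $\operatorname{conv}B$ meet.

We may assume that $|A|\le\lfloor(n+1)/2\rfloor\le n-4$. By
Corollary~\ref{faces}, $\operatorname{conv}A$ is a face of $P$, so it
contains $B$. The points of $B$ are vertices of $P$, again by
Corollary~\ref{faces}. Hence $B\subset A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
We use induction on $k$. For $k=2$, an angle $\Theta\le2\pi$ is cut into
$m>2\Theta/\pi$ acute angles, and $D(\cC)=2m-5\Theta/\pi$. For
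$\Theta<\pi$ this gives~(a). For $\Theta=2\pi$ we have $m\ge5$ and
$D(\cC)\ge0$. For $\Theta=\pi$ we have $m\ge3$, so
\begin{equation}\label{halfplane}
D(\cC)\ge1\qquad\text{if $Q$ is a half-plane.}
\end{equation}
From now on let $k\ge3$.

\medskip\noindent\textbf{Step 1.}
The pointed pieces of $\cC/y$ are the cones $C/y$ for which $y$ is an
edge of $C$. So~\eqref{rec} gives
\begin{equation}\label{sum}
D(\cC)=\sum_yD(\cC/y),
\end{equation}
where $y$ runs over all rays in $Q$, and only finitely many terms are
non-zero. If $Q/y$ is pointed, then so are all pieces of $\cC/y$, and
$D(\cC/y)\ge w(Q/y)$ by induction. If $Q/y$ is not pointed, then
$D(\cC/y)$ is the sum of the values of $D$ on the blocks of
Lemma~\ref{blocks}. Each of these values is non-negative by induction.

If $\ell=0$, then $Q/y$ is pointed exactly when $y$ is an edge of $Q$.
The flags of $Q/y$ then correspond to the flags of $Q$ with $F_1=y$, and
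(a) follows. If $\ell\ge2$, then no $Q/y$ is pointed, and (b) follows. It
remains to prove~(c), which also gives (b) for $\ell=1$.

So let $\ell=1$. Then $Q/y$ is pointed only for the two rays of the line
$\lin Q$. For each of them, the flags of $Q/y$ correspond to the flags of
$Q$. These two rays therefore contribute at least $-2\varphi(Q)$
to~\eqref{sum}, and it suffices to show that
\begin{equation}\label{goal}
\sum_{y\not\subset\lin Q}D(\cC/y)\ge4\varphi(Q).
\end{equation}

\medskip\noindent\textbf{Step 2.}
Let $F_1\subset F_2\subset\dots\subset F_k=Q$ be a chain of faces with
$\dim F_i=i$. The face $F_2$ is a half-plane bounded by the line
$F_1=\lin Q$. Call a ray $y$ in the relative interior of $F_2$
\emph{marked} for this chain if it is an edge of a piece $C$ such that
\begin{equation}\label{incident}
\dim(C\cap F_i)=i\qquad\text{for }2\le i\le k.
\end{equation}
We claim that every chain has at least two marked rays.

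Let $\cS_j$ be the set of pieces $C$ with $\dim(C\cap F_i)=i$ for all
$i\ge j$. Then $\cS_k=\cC$ covers $F_k$. If $\cS_{j+1}$ covers $F_{j+1}$,
then it covers $F_j$. Its members outside $\cS_j$ meet $F_j$ in a nowhere
dense subset of $F_j$, so $\cS_j$ covers $F_j$. Thus $\cS_2$ covers $F_2$.

For $C\in\cS_2$, the set $C\cap F_2$ is a two-dimensional face of $C$,
because $F_2$ is a face of $Q$. By Lemma~\ref{twofaces} its angle is less
than $\pi/2$. If at most one ray were marked, then $F_2$ would contain an
open sector of angle $\pi/2$ without marked rays. This sector would lie
in a single one of the faces $C\cap F_2$, which is impossible. This
proves the claim.

\medskip\noindent\textbf{Step 3.}
Suppose first that $k=3$. Then $Q$ is a wedge and $\varphi(Q)=1$. The two
facets of $Q$ give at least four marked rays. For each of them, $Q/y$ is
a half-plane and $\cC/y$ has a pointed piece. The block of this piece
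dissects a non-pointed subcone of $Q/y$, which can only be $Q/y$ itself.
So $D(\cC/y)\ge1$ by~\eqref{halfplane}, and \eqref{goal} holds.

Now suppose that $k\ge4$. Extend each flag
$\Phi=(F_1,\dots,F_{k-2})$ of $Q$ to a chain as in Step~2. Let $y$ be a
marked ray of this chain, and choose a piece $C$ with edge $y$
satisfying~\eqref{incident}. The cone $C/y$ belongs to a block of
$\cC/y$, which dissects a non-pointed cone $K$. We have
$$C/y\subset K\subset Q/y.$$
The lineality space of $Q/y$ is the line $F_2/y$, so $\lin K$ is this
line too. For $2\le i\le k-2$, the set $K\cap(F_i/y)$ is a face of $K$.
It contains the projection of $C\cap F_i$, so its dimension is $i-1$.
These faces form a flag $\Psi$ of $K$. They span the same subspaces as
the faces $F_i/y$, so $y$ and $\Psi$ determine $\Phi$.

There are at least $2\varphi(Q)$ pairs $(\Phi,y)$, and we have shown that
they give distinct triples $(y,K,\Psi)$. By (c) in dimension $k-1$, each
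of the blocks that occur contributes at least $2$ for every flag of its
cone $K$. All other blocks contribute non-negatively. This
proves~\eqref{goal}.
\end{proof}

\section{Acute dissections of polytopes}\label{polytopes}

In dimension $4$ there is no local obstruction, so we add up the
contributions of all vertices.

\begin{theorem}[part of Theorem \ref{C}]\label{dim4}
Let $\cD$ be a locally hierarchical acute dissection of a $4$--polytope
$P$. Let $s$ be the number of points which are vertices of pieces but not
of $P$. Then
$$6s+120\sum_v\alpha(T_vP)\le-2\sum_t|t|\,g(\Theta_t),$$
where $v$ runs over the vertices of $P$, $t$ runs over its $2$--faces,
and $\Theta_t$ is the dihedral angle at $t$. In particular,
$s<\frac13\sum_t|t|$.
\end{theorem}

We first combine this with Section~\ref{keysec} to obtain statements in
all dimensions $n\ge4$.

\begin{cor}[part of Theorem \ref{A}]\label{simplex}
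For $n\ge4$, a locally hierarchical acute dissection of an $n$--simplex
$P$ has only one piece.
\end{cor}

\begin{proof}
It suffices to show that there are no new vertices. For $n\ge5$ this is
part of Corollary~\ref{faces}. For $n=4$ we have $|t|=3$ and
$g(\Theta)\ge2-5\Theta/\pi$. So the right-hand side in Theorem~\ref{dim4}
is at most $-6\delta(P)$, which equals $120\sum_v\alpha(T_vP)$ by
Lemma~\ref{gaddum}(i). Hence $s=0$.
\end{proof}

\begin{cor}[part of Theorem \ref{A}]\label{regular}
Let $n\ge4$. An $n$--polytope with a locally hierarchical acute
dissection has a dihedral angle in
$(72^\circ,90^\circ)\cup(144^\circ,180^\circ)$. A regular $n$--polytope
has such a dissection if and only if it is a simplex or the $600$--cell.
\end{cor}

\begin{proof}
Outside these two intervals we have $g\ge0$. So the first assertion
follows from Theorem~\ref{dim4} for $n=4$. For $n\ge5$ it follows from
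Corollary~\ref{local}, applied at a vertex of the polytope.

This excludes the cubes ($90^\circ$), the $24$--cell ($120^\circ$), the
$120$--cell ($144^\circ$), and the cross-polytopes of dimension $4$
($120^\circ$) and $5$ (about $126.9^\circ$). Consider a cross-polytope of
dimension $n\ge6$. By Corollary~\ref{faces}, the vertices and edges of a
piece would be vertices and edges of the cross-polytope. But any $n+1$ of
its vertices include an antipodal pair, which spans no edge.

Finally, a regular simplex is acute, and coning the facets of the
$600$--cell from its centre gives an acute triangulation, as noted
in~\cite{KPP}.
\end{proof}

\begin{cor}[part of Theorem \ref{C}]\label{decide}
For $n\ge4$, it is decidable whether a rational $n$--polytope has a
locally hierarchical acute dissection.
\end{cor}

\begin{proof}
Theorem~\ref{dim4} and Corollary~\ref{faces} give a computable bound on
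the number of vertices, and hence on the number of pieces. Every
intermediate cone at a vertex is a union of final ones, so there are only
finitely many patterns of non-trivial moves to consider. Existence is
therefore a first-order sentence over the reals, and Tarski's theorem
applies.
\end{proof}

We turn to the proof of Theorem~\ref{dim4}. For a simplicial cone
$C\subset\R^4$, put $\kappa(C)=2\delta(C)+120\,\alpha(C)$. Each dihedral
angle of a $4$--simplex $\sigma$ appears in three of its vertex cones. So
Lemma~\ref{gaddum}(i) gives
\begin{equation}\label{zero}
\sum_v\kappa(T_v\sigma)=6\,\delta(\sigma)+120\sum_v\alpha(T_v\sigma)=0.
\end{equation}
Let $\cD$ be a locally hierarchical acute dissection of a polyhedron
$P\subset\R^4$, and let $x$ be a vertex of a piece. Summing over the
pieces $\sigma$ that have $x$ as a vertex, put
$$a(x)=\sum_\sigma\alpha(T_x\sigma),\qquad
\kappa(x)=\sum_\sigma\kappa(T_x\sigma)=D(\cD_x)+120\,a(x).$$

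\begin{lemma}\label{kappa}
If $x$ is a vertex of $P$, then
$\kappa(x)\ge w(T_xP)+120\,\alpha(T_xP)$. Otherwise
$\kappa(x)\ge120\,a(x)$ and $\kappa(x)\ge6$.
\end{lemma}

\begin{proof}
In the first case all pieces of $\cD_x$ are pointed, and we apply
Theorem~\ref{key}(a). In the second case every block of $\cD_x$ has
$D\ge0$, so $\kappa(x)\ge120\,a(x)$. For the last inequality, consider
one block, and let $K$ be the cone it dissects.

If $\dim\lin K=1$, then $\varphi(K)\ge3$, and the block has $D\ge6$ by
Theorem~\ref{key}(c).

If $\dim\lin K=2$, then the plane $\lin K$ is a face of $K$, so it is
covered by two-dimensional faces of pieces of the block. By
Lemma~\ref{twofaces}, it contains at least five rays $y$ which are edges
of such pieces. For each of them $K/y$ is a wedge in $\R^3$. By
Lemma~\ref{blocks} and Theorem~\ref{key}(c), the corresponding term
of~\eqref{sum} is at least $2$. The other terms are non-negative, so the
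block has $D\ge10$.

If $\dim\lin K\ge3$, then $a(x)\ge\alpha(K)\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim4}]
By~\eqref{zero} we have $\sum_x\kappa(x)=0$. A $2$--face $t$ of $P$ gives
two flags of $T_vP$ at each of its $|t|$ vertices $v$. Hence
$\sum_vw(T_vP)=2\sum_t|t|\,g(\Theta_t)$, and Lemma~\ref{kappa} yields the
inequality. The bound on $s$ follows since $g>-1$.
\end{proof}

\section{Acute dissections of $\R^4$}\label{space}

As in~\cite{KPP}, a dissection into simplices has \emph{bounded geometry}
if the ratio of the longest to the shortest edge is uniformly bounded
over all pieces. Periodic dissections are an example.

\begin{theorem}[part of Theorem \ref{D}]\label{R4}
No locally hierarchical acute dissection of $\R^4$ has bounded geometry.
\end{theorem}

The argument for triangulations in~\cite{KPP} sets a linear isoperimetric
inequality against the $4$--parabolicity of the $1$--skeleton. We follow
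the same plan. Since a piece may now have arbitrarily many neighbours of
very different sizes, we replace parabolicity by a direct length--volume
estimate. We begin with a lemma on shapes.

\begin{lemma}\label{fat}
An acute $4$--simplex with shortest edge $e$ has inradius at least
$e/10$. If its dihedral angles are at most $\frac\pi2-\varepsilon$, then
the ratios of its edge lengths are bounded in terms of $\varepsilon$.
\end{lemma}

\begin{proof}
Let $v_i$ be the vertices, let $u_i$ be the gradients of the barycentric
coordinates, and put $c_{ij}=-\langle u_i,u_j\rangle>0$ for $i\ne j$.
From $\sum u_i=0$ and $\sum u_iv_i^T=I$ we get
$$|u_i|^2=\sum_{j\ne i}c_{ij},\qquad\sum_{i<j}c_{ij}|v_i-v_j|^2=4.$$
So $|u_i|\le2/e$, and the inradius $1/\sum|u_i|$ is at least $e/10$.
Under the stronger hypothesis we have
$c_{ij}\ge|u_i||u_j|\sin\varepsilon$. The first identity then gives
$|u_i|\ge|u_j|\sin\varepsilon$, and the second gives
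$|v_i-v_j|^2\le4/(|u_i||u_j|\sin\varepsilon)$. Since also
$|v_i-v_j|\ge1/|u_i|$, the edge ratios are bounded.
\end{proof}

Together with Theorem~\ref{R4}, this gives the following.

\begin{cor}[part of Theorem \ref{D}]\label{away}
In every locally hierarchical dissection of $\R^4$ into simplices, the
supremum of the dihedral angles is at least $\pi/2$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{R4}]
Suppose that $\cD$ is such a dissection with bounded geometry. Below,
$c_1,c_2,\dots$ are positive constants depending only on $\cD$. By
Lemma~\ref{fat}, every piece $\sigma$ contains a ball of radius
$c_1\operatorname{diam}\sigma$. Consequently $\alpha(T_v\sigma)\ge c_2$
at each of its vertices. Let $B_r$ be the closed ball of radius $r$ about
the origin. Let $N(r)$ be the number of pieces meeting $B_r$, and let
$b(r)$ be the number of pieces meeting $\partial B_r$.

\medskip\noindent\textbf{Step 1.}
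Consider the sum of $\kappa(x)$ over all vertices $x\in B_r$. At least
$N(r)-b(r)$ pieces lie in $B_r$, so by Lemma~\ref{kappa} the sum is at
least $120\,c_2\,(N(r)-b(r))$. Now group its terms by pieces.
By~\eqref{zero}, a piece lying in $B_r$ contributes $0$. Any other piece
with a vertex in $B_r$ meets $\partial B_r$. It contributes at most
$5\cdot144$, since $\delta(C)\le12$ and $\alpha(C)\le1$ for each of its
vertex cones $C$. Hence
\begin{equation}\label{iso}
N(r)\le c_3\,b(r).
\end{equation}

\medskip\noindent\textbf{Step 2.}
Let $0<\rho\le r$. For each piece $\sigma$ meeting the shell
$\{r\le|z|\le r+\rho\}$, put
$m_\sigma=\min(\rho,\operatorname{diam}\sigma)$.
Integrating~\eqref{iso}, we obtain
$$\rho N(r)\le c_3\int_r^{r+\rho}b(u)\,du\le c_3\sum_\sigma m_\sigma.$$
Shrink each such $\sigma$ to diameter $m_\sigma$ by a homothety centred
at one of its points in the shell. The resulting simplices have disjoint
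interiors and contain balls of radii $c_1m_\sigma$. They all lie in
$\{r-\rho\le|z|\le r+2\rho\}$. Comparing volumes gives
$\sum m_\sigma^4\le c_4r^3\rho$. By H\"older's inequality,
$\rho N(r)\le c_3N(r+\rho)^{3/4}(c_4r^3\rho)^{1/4}$, that is,
\begin{equation}\label{growth}
N(r+\rho)\ge c_5\,\frac\rho r\,N(r)^{4/3}.
\end{equation}

\medskip\noindent\textbf{Step 3.}
The pieces are bounded, so $N(r)\to\infty$. Choose $r_0>0$ with
$c_5N(r_0)^{1/3}\ge2$, and put
$$r_{j+1}=r_j\Bigl(1+\frac2{c_5N(r_j)^{1/3}}\Bigr).$$
By~\eqref{growth} we have $N(r_{j+1})\ge2N(r_j)$. Hence
$\sum_jN(r_j)^{-1/3}$ converges, and the sequence $r_j$ is bounded. So
some ball meets infinitely many pieces, contrary to local finiteness.
\end{proof}

\section{Final remarks and open problems}

\subsection{}\label{pinwheel}
Here is a basic configuration that is not hierarchical. Let
$C=\{x_1,x_2,x_3\ge0\}$ be an acute cone in $\R^3$, where the $x_i$ are
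linear forms. The cones $C$ and $-C$, together with the three wedges
$\{x_i\ge0\ge x_{i+1}\}$ for $i\in\mathbb Z/3$, dissect $\R^3$ like a
pinwheel. After each wedge is bisected, all dihedral angles are acute.
The only pointed pieces are $\pm C$, so $D=2\delta(C)$, which is negative
when $C$ is close to an octant. Thus both Lemma~\ref{blocks} and the
inequality $D\ge0$ that we derived from it fail for arbitrary
dissections. Does the $4$--cube have an acute dissection when such
configurations are allowed?

\subsection{}
We expect that some hypothesis is necessary in Corollary~\ref{local}. Let
$C=\{x_1,\dots,x_5\ge0\}$ be an acute cone close to an orthant of $\R^5$.
The complement of $C\cup(-C)$ is filled by the ten cones
$$\{x_i\le0,\ x_{i+1}\ge0,\ x_{i+2}\ge0\},\qquad
\{x_i\ge0,\ x_{i+1}\le0,\ x_{i+3}\le0,\ x_{i+4}\le0\},$$
where $i\in\mathbb Z/5$. Indeed, every non-constant sign vector satisfies
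exactly one of these conditions. Each of the ten cones is the product of
a non-zero linear space with a cone close to an orthant of dimension $3$
or~$4$.

Suppose that the orthant of $\R^4$ can be dissected into acute cones.
This is a three-dimensional spherical problem, which we do not solve
here. Taking the quotient by an edge does the same for the orthant of
$\R^3$, and acuteness is stable under small linear perturbations. We
would therefore obtain a dissection of $\R^5$ into cones with acute
dihedral angles, exactly two of them pointed. Does $\R^5$ have an acute
dissection? By Corollary~\ref{local}, it would have to be
non-hierarchical at every vertex.

\subsection{}
A polytope whose dihedral angles are all acute is a simplex~\cite{Cox}.
So our results also apply to pieces of any convex shape. For example,
every locally hierarchical dissection of the $n$--cube with $n\ge4$, or
of $\R^n$ with $n\ge5$, into polytopes has a dihedral angle of at least
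$\pi/2$. The cubical grid shows that this bound is sharp.

\subsection{}
Corollary~\ref{local} concerns tangent cones only. Hence for $n\ge5$ it
also rules out locally hierarchical dissections of spherical and
hyperbolic $n$--manifolds without boundary into acute geodesic simplices.

\subsection{}
Haverkort~\cite{Hav} conjectured that no acute tetrahedron can be cut
into smaller similar copies of itself. Corollary~\ref{simplex} proves the
analogue in every dimension $n\ge4$ for locally hierarchical dissections,
without assuming that the pieces are similar. The corollary fails in
dimension~$3$, where the regular tetrahedron has an acute triangulation
with $543$ pieces~\cite{KPP}.

\begin{thebibliography}{VHZG}

\bibitem[BKK\v S]{BKKS} J.~Brandts, S.~Korotov, M.~K\v r\'\i\v zek and
J.~\v Solc, On nonobtuse simplicial partitions, \emph{SIAM Review}
\textbf{51} (2009), 317--335.

\bibitem[BZ]{BZ} Yu.~D.~Burago and V.~A.~Zalgaller, Polyhedral embedding
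of a net (in Russian), \emph{Vestnik Leningrad. Univ.} \textbf{15}
(1960), 66--80.

\bibitem[Cox]{Cox} H.~S.~M.~Coxeter, Discrete groups generated by
reflections, \emph{Ann. of Math.} \textbf{35} (1934), 588--621.

\bibitem[ES\"U]{ESU} D.~Eppstein, J.~M.~Sullivan and A.~\"Ung\"or, Tiling
space and slabs with acute tetrahedra, \emph{Comput. Geom.} \textbf{27}
(2004), 237--255.

\bibitem[Fie]{Fie} M.~Fiedler, \emph{Matrices and Graphs in Geometry},
Cambridge University Press, 2011.

\bibitem[Gad]{Gad} J.~W.~Gaddum, Distance sums on a sphere and angle sums
in a simplex, \emph{Amer. Math. Monthly} \textbf{63} (1956), 91--96.

\bibitem[Hav]{Hav} H.~Haverkort, No acute tetrahedron is an 8-reptile,
arXiv:1508.03773.

\bibitem[Kal]{Kal} G.~Kalai, On low-dimensional faces that
high-dimensional polytopes must have, \emph{Combinatorica} \textbf{10}
(1990), 271--280.

\bibitem[KW]{KW} S.-h.~Kim and G.~S.~Walsh, Coxeter groups, hyperbolic
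cubes, and acute triangulations, \emph{J. Topology} \textbf{9} (2016),
117--142.

\bibitem[KPP]{KPP} E.~Kopczy\'nski, I.~Pak and P.~Przytycki, Acute
triangulations of polyhedra and $\R^n$, \emph{Combinatorica} \textbf{32}
(2012), 85--110.

\bibitem[K\v r\'\i]{Kri} M.~K\v r\'\i\v zek, There is no face-to-face
partition of $\R^5$ into acute simplices, \emph{Discrete Comput. Geom.}
\textbf{36} (2006), 381--390; erratum, \textbf{44} (2010).

\bibitem[Lot]{Lot} M.~Lotz, The orthoscheme dissection of a simplex,
arXiv:2612.32687.

\bibitem[PS]{PS} M.~A.~Perles and G.~C.~Shephard, Angle sums of convex
polytopes, \emph{Math. Scand.} \textbf{21} (1967), 199--218.

\bibitem[VHZG]{VHZG} E.~VanderZee, A.~N.~Hirani, V.~Zharnitsky and
D.~Guoy, A dihedral acute triangulation of the cube, \emph{Comput. Geom.}
\textbf{43} (2010), 445--452.

\end{thebibliography}

\end{document}
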